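\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[Extensions and translation invariance]{Extensions and translation invariance: a short proof of the Manuilov--Thomsen theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a separable $C^*$-algebra and $B$ a stable $\sigma$-unital one. Manuilov and Thomsen proved that, up to homotopy, an extension of $A$ by $B$ is the same thing as a translation invariant asymptotic homomorphism $SA\to B$, and that it makes no difference whether the invariance is exact or asymptotic. We give a short proof. The second assertion is obtained from an averaging formula and holds for all $C^*$-algebras. The first is then proved with two explicit homotopies, and the fact that the Connes--Higson map is independent of all choices comes out as a consequence.
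\end{abstract}

\maketitle

\section{Introduction}

The construction of Connes and Higson \cite{CH} turns an extension of $A$ by $B$ into an asymptotic homomorphism from $SA=C_0(\R,A)$ to $B$, and it is natural to ask how much of the extension survives. Manuilov and Thomsen gave the answer in \cite{MT}. The asymptotic homomorphism can be chosen so that shifting its parameter amounts to translating functions on $\R$, and if homotopies are required to respect this symmetry, then exactly the homotopy class of the extension survives. This is Theorem \ref{main} below. The purpose of this note is to simplify its proof.

The proof in \cite{MT} begins with five separate arguments which show that the construction is well defined on homotopy classes. It computes one composite with the inverse construction by passing to an approximate unit with summable commutators. For the other composite it invokes an automatic continuity theorem for group actions and carries both exact and asymptotic invariance through a chain of homotopies. Three changes make these steps unnecessary. First, an averaging formula makes any asymptotically invariant family exactly invariant (Lemma \ref{average}). Such a family is determined by a single map, and all the estimates for this map follow from one observation about sequences (Lemma \ref{seq}). Second, one homotopy recovers the extension from the asymptotic homomorphism, whatever choices were made (Lemma \ref{recover}). Third, we prove directly that the inverse construction is injective (Lemma \ref{inject}), so that independence of the choices needs no proof of its own.

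We use no result of \cite{MT}, but we do use its ideas. The formulas \eqref{CH} and \eqref{Gamma} come from there, the latter in a one-sided form. So does the plan of Lemma \ref{diagonal}: take a diagonal approximate unit, straighten a reparametrization of $\R$, and widen a partition of unity. Manuilov \cite{M} used such a widening to recover the pseudodifferential extension from Higson's asymptotic homomorphism, and Lemma \ref{recover} is related to that argument. Makeev \cite{Mak} has developed related correspondences for scalable metric spaces, in terms of Roe functors. Averaging against a cut-off function is a familiar device for proper actions, cf.\ \cite{P,Tu}. Here it is applied to the action of $\R$ on $SA\setminus\{0\}$, which is possible because the maps involved need not be linear.

We now fix the terminology, following \cite{MT}. By an \emph{asymptotic homomorphism} $\varphi:SA\to B$ we mean maps $\varphi_t:SA\to B$, $t\in\R$, such that $t\mapsto\varphi_t(f)$ is continuous and vanishes at $-\infty$ for each $f$, and such that the identities of a $*$-homomorphism hold in the limit $t\to\infty$. Two families $\varphi,\varphi'$ are \emph{equivalent} if $\varphi_t(f)-\varphi'_t(f)\to0$ as $t\to\infty$ for each $f$. Put $\tau_rf=f(\cdot-r)$. We call $\varphi$ \emph{asymptotically translation invariant} if
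\begin{equation}\label{ati}
\lim_{t\to\infty}\bigl(\varphi_{t-r}(f)-\varphi_t(\tau_rf)\bigr)=0,\qquad r\in\R,\ f\in SA,
\end{equation}
and \emph{translation invariant} if the family $(\varphi_t)$ is equicontinuous and $\varphi_t\tau_r=\varphi_{t-r}$ for all $t,r$. A homotopy is an asymptotic homomorphism of the same kind with values in $IB=C([0,1],B)$. The sets of homotopy classes are written $[[SA,B]]_{a,\tau}$ and $[[SA,B]]_\tau$, respectively. Equivalent asymptotic homomorphisms of either kind are homotopic, along the line segment between them. An \emph{extension} is a $*$-homomorphism $A\to Q(B)=M(B)/B$, a homotopy of extensions is an extension of $A$ by $IB$, and $\Ext_h(A,B)$ is the set of homotopy classes. For stable $B$ all three sets are abelian semigroups under direct sum.

Let $\K$ be the algebra of compact operators on $\ell^2(\{0,1,2,\dots\})$, with matrix units $e_{ij}$, and put $\iota(b)=b\otimes e_{00}$. Besides Ascoli's theorem we need four standard facts.

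\begin{enumerate}
\item[(F1)] A surjective $*$-homomorphism has a continuous homogeneous right inverse \cite{BG,Mi}. An asymptotic homomorphism $(\varphi_t)_{t\ge1}$ in the sense of \cite{CH} is pointwise bounded and defines a $*$-homomorphism into $C_b([1,\infty),B)/C_0([1,\infty),B)$, see \cite[\S25.1]{B}. It is therefore equivalent to an equicontinuous one with $\varphi_t(0)=0$.

\item[(F2)] Let $J$ be an ideal in a $C^*$-algebra $E$, let $h\in J$ be strictly positive, and let $X\subseteq E$ be separable. Then $J$ has an approximate unit $(u_n)$ in $C^*(h)$ with $0\le u_n\le1$, $u_{n+1}u_n=u_n$, and $[u_n,x]\to0$ for all $x\in X$. (The convex hull of any approximate unit contains a quasi-central one \cite{A}. Start from an approximate unit in $C^*(h)$ with the first two properties, and take convex combinations from successive disjoint blocks.)

\item[(F3)] A matrix $(m_{ij})$ over $M(B)$ with bounded entries and $m_{ij}=0$ for $|i-j|>d$ defines an element of $M(B\otimes\K)$ of norm at most $(2d+1)\sup\|m_{ij}\|$. This element is in $B\otimes\K$ if the entries are in $B$ and tend to $0$.

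\item[(F4)] For stable $B$, the maps $\iota_*$ induced on $\Ext_h(A,\cdot)$ and $[[SA,\cdot]]_\tau$ are bijective. (There is an isomorphism $\gamma:B\otimes\K\to B$ with $\gamma\iota=\Ad w$, where the isometry $w\in M(B)$ is joined to $1$ by a strictly continuous path of isometries. Thus $\gamma_*\iota_*$ is the identity.)
\end{enumerate}

\section{From asymptotic invariance to exact invariance}

In this section $A$ and $B$ are arbitrary $C^*$-algebras.

\begin{lem}\label{average}
Let $(\varphi_t)_{t\ge1}:SA\to B$ be an asymptotic homomorphism in the sense of \cite{CH} which satisfies \eqref{ati}. Then $\varphi$ is equivalent to a translation invariant asymptotic homomorphism.
\end{lem}

\begin{proof}
By (F1) we may assume that $\varphi$ is equicontinuous and $\varphi_t(0)=0$. Put $\varphi_t=\max(t,0)\varphi_1$ for $t<1$. Then $f\mapsto\varphi_\bullet(f)$ is a continuous map $SA\to C_b(\R,B)$.

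For $f\ne0$, let $\rho_f$ be the probability density on $\R$ proportional to
$$
x\mapsto\max\bigl(\|f(x)\|-\tfrac12\|f\|,\,0\bigr).
$$
It is continuous and compactly supported, and $\rho_{\tau_rf}=\tau_r\rho_f$. Set $\tilde\varphi_t(0)=0$ and
$$
\tilde\varphi_t(f)=\int_\R\rho_f(x)\,\varphi_{t-x}(\tau_{-x}f)\,dx,\qquad f\neq 0.
$$
The substitution $x\mapsto x+r$ gives $\tilde\varphi_t(\tau_rf)=\tilde\varphi_{t-r}(f)$. The integrand is bounded and continuous in $(t,x)$, and vanishes when $t$ is sufficiently negative. For each $x$ we have $\varphi_{t-x}(\tau_{-x}f)-\varphi_t(f)\to0$ as $t\to\infty$, by \eqref{ati}. By dominated convergence, $\tilde\varphi$ is an asymptotic homomorphism equivalent to $\varphi$.

It remains to check equicontinuity. If $f_n\to f\ne0$, then $\rho_{f_n}\to\rho_f$ uniformly, with supports eventually in a fixed compact interval $L$. Since $\{\tau_{-x}f:x\in L\}$ is compact, $\varphi_\bullet(\tau_{-x}f_n)\to\varphi_\bullet(\tau_{-x}f)$ in $C_b(\R,B)$, uniformly for $x\in L$. Hence $\tilde\varphi_t(f_n)\to\tilde\varphi_t(f)$ uniformly in $t$. At $0$, use the estimate $\|\tilde\varphi_t(f)\|\le\sup\{\|\varphi_\bullet(g)\|:\|g\|=\|f\|\}$.
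\end{proof}

\begin{cor}\label{same}
The natural map $[[SA,B]]_\tau\to[[SA,B]]_{a,\tau}$ is bijective for all $A$ and $B$.
\end{cor}

\begin{proof}
Lemma \ref{average} gives surjectivity. Applied to a homotopy, it gives a translation invariant homotopy whose ends are equivalent to the original ends. This proves injectivity.
\end{proof}

\section{From extensions to asymptotic homomorphisms}

We shall use the following lemma twice, with different algebras $C$.

\begin{lem}\label{compress}
Let $\Delta_0,\Delta_1,\dots$ be positive elements of $M(C)$ such that $\sum\Delta_j^2=1$ strictly and $\Delta_i\Delta_j=0$ for $|i-j|>2$. Then the strictly convergent series $\Sigma(m)=\sum_j\Delta_jm_j\Delta_j$ defines a linear, $*$-preserving contraction $\Sigma:\ell^\infty(M(C))\to M(C)$ with the following properties.
\begin{enumerate}
\item[a)] If the terms $\Delta_jm_j\Delta_j$ lie in $C$ and tend to $0$, then the series converges in norm, so $\Sigma(m)\in C$.
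\item[b)] If the elements $\Delta_i\Delta_jm_j-m_i\Delta_i\Delta_j$, $|i-j|\le2$, lie in $C$ and tend to $0$ as $i\to\infty$, then $\Sigma(m')\Sigma(m)-\Sigma(m'm)\in C$ for every $m'$.
\end{enumerate}
\end{lem}

\begin{proof}
The column $V=(\Delta_j)$ is an adjointable isometry $C\to\ell^2(C)$, and $\Sigma(m)=V^*mV$ when $m$ is viewed as a diagonal matrix. For a), note that the terms with indices in one residue class modulo $3$ are mutually orthogonal. The hypothesis of b) and (F3) give $[VV^*,m]\in C\otimes\K$, and
$$
\Sigma(m')\Sigma(m)-\Sigma(m'm)=V^*m'[VV^*,m]V.\qedhere
$$
\end{proof}

Let $\psi:A\to Q(B)$ be an extension, and let $s:A\to M(B)$ be a continuous lift with $s(0)=0$. A \emph{unit sequence for $\psi$} is a sequence of positive contractions $u_n\in M(B)$, $n\ge0$, converging strictly to $1$, such that
$$
u_{n+1}u_n=u_n,\qquad u_ns(a)\in B,\qquad\lim_n\,[u_n,s(a)]=0\qquad(a\in A).
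$$
These conditions do not depend on $s$. If $A$ is separable and $B$ is $\sigma$-unital, then (F2) provides a unit sequence inside $B$.

Put $u_{-1}=0$ and $\Delta_j=(u_j-u_{j-1})^{1/2}$. Then $\sum\Delta_j^2=1$ strictly, $\Delta_i\Delta_j=0$ for $|i-j|>1$, and $\Delta_js(a),\,s(a)\Delta_j\in B$. Moreover $\Delta_jb\to0$ and $[\Delta_j,s(a)]\to0$, uniformly for $b$ and $a$ in compact subsets of $B$ and $A$. For the commutators, approximate the square root by polynomials. Choose numbers $0\le t_0\le t_1\le\cdots$ with $t_j\to\infty$ and $t_{j+1}-t_j\to0$, and set
\begin{equation}\label{CH}
CH(\psi)_t(f)=\sum_{j=0}^\infty\Delta_j\,s\bigl(f(t-t_j)\bigr)\,\Delta_j .
\end{equation}
This is the form of the Connes--Higson construction used in \cite{MT}, and every choice of data allowed there is allowed here. The notation suppresses the choices.

\begin{lem}\label{isasymp}
$CH(\psi)$ is a translation invariant asymptotic homomorphism $SA\to B$. A change of the lift $s$ replaces it by an equivalent one.
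\end{lem}

\begin{proof}
The terms of \eqref{CH} are elements of $C_0(\R,B)$, as functions of $t$, and they tend to $0$ uniformly on each half-line $t\le T$. By Lemma \ref{compress} a) the series converges uniformly there. So its sum is $B$-valued and continuous, and vanishes at $-\infty$. The identity $CH(\psi)_t\tau_r=CH(\psi)_{t-r}$ is clear. Equicontinuity follows from
$$
\|CH(\psi)_t(f)-CH(\psi)_t(g)\|\le\sup_x\|s(f(x))-s(g(x))\|,
$$
because $s$ is continuous and $f$ has precompact range.

Now apply Lemma \ref{compress} with $C=C_0(\R,B)$ and $m_j(t)=s(f(t-t_j))$. The elements in b) are
$$
[\Delta_i\Delta_j,m_j]+(m_j-m_i)\Delta_i\Delta_j .
$$
They lie in $C$, and they tend to $0$ because $s\circ f$ is uniformly continuous and $f$ has precompact range. By a), $\sum_j\Delta_jd(\cdot-t_j)\Delta_j\in C$ for every $d\in C_0(\R,B)$. Take for $d$ the functions
$$
(s\circ g)(s\circ f)-s\circ(gf),\quad s\circ(f+\zeta g)-s\circ f-\zeta\,s\circ g,\quad s\circ f^*-(s\circ f)^*,
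$$
where $\zeta\in\mathbb C$. Together with b), this shows that $CH(\psi)$ is a $*$-homomorphism modulo $C$, as required. For a second lift $s'$, take $d=s\circ f-s'\circ f$.
\end{proof}

\section{From asymptotic homomorphisms back to extensions}

Let $\varphi:SA\to B$ be a translation invariant asymptotic homomorphism. It is determined by the single continuous map $\hat\varphi(g)=\varphi_0(g(-\,\cdot))$, since
\begin{equation}\label{hat}
\varphi_t(f)=\hat\varphi\bigl(f(t-\cdot)\bigr),\qquad\hat\varphi(g)=\varphi_c\bigl(g(c-\cdot)\bigr)\qquad(t,c\in\R).
\end{equation}
Note that $\hat\varphi(0)=0$, because $\varphi_t(0)$ is constant in $t$ and vanishes at $-\infty$.

Given a real sequence $c=(c_n)$, let $\mathcal A_c$ be the $*$-algebra of sequences $(g_n)$ in $SA$ such that $g_n\to0$ pointwise and $\{g_n(c_n-\cdot)\}$ is precompact in $SA$. It contains all sequences which tend to $0$ in norm. By Ascoli's theorem, precompactness holds if the $g_n$ are uniformly equicontinuous, take values in one compact set, and satisfy $\|g_n(c_n-x)\|\le\omega(x)$ for one $\omega\in C_0(\R)$.

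\begin{lem}\label{seq}
The map $(g_n)\mapsto(\hat\varphi(g_n))$ induces a $*$-homomorphism $\mathcal A_c\to\ell^\infty(B)/c_0(B)$. It annihilates the sequences which tend to $0$ in norm.
\end{lem}

\begin{proof}
Let $(g_n),(g_n')\in\mathcal A_c$. To prove boundedness and the required identities, it suffices to prove them along some subsequence of each given subsequence. So assume that $g_n(c_n-\cdot)\to f$ and $g'_n(c_n-\cdot)\to f'$ in $SA$, and that $(c_n)$ converges in $[-\infty,\infty]$. By \eqref{hat} and equicontinuity, $\hat\varphi(g_n)-\varphi_{c_n}(f)\to0$. The same holds for $g_n'$, and for products, linear combinations and adjoints. If $c_n\to\infty$, the assertions follow because $\varphi$ is an asymptotic homomorphism. If $c_n\to-\infty$, all the terms tend to $0$. If the limit is finite, pointwise convergence forces $f=f'=0$, and again all the terms tend to $0$. The last assertion is the continuity of $\hat\varphi$ at $0$.
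\end{proof}

Let $\alpha(x)=\cos(\pi x/2)$ for $|x|\le1$, and $\alpha(x)=0$ otherwise. Put
$$
p_{ij}(x)=\alpha(x-i)\alpha(x-j),\qquad p(x)=\sum_{i,j\ge0}p_{ij}(x)e_{ij}.
$$
Then $p:\R\to\K$ is Lipschitz, each $p(x)$ is tridiagonal, $p(0)=e_{00}$, and $p(x)$ is a projection for $x\ge0$. Define a tridiagonal matrix by
\begin{equation}\label{Gamma}
\Gamma(a)=\sum_{i,j\ge0}\hat\varphi(p_{ij}a)\otimes e_{ij},\qquad a\in A.
\end{equation}

\begin{lem}\label{isext}
$\Gamma:A\to M(B\otimes\K)$ is continuous, and is a lift of an extension $I(\varphi)$ of $A$ by $B\otimes\K$.
\end{lem}

\begin{proof}
The entries are $\varphi_i(p_{ij}(i-\cdot)a)$, and the function $p_{ij}(i-\cdot)$ depends only on $j-i$. So $\Gamma(a)$ is bounded by (F3), and $\Gamma$ is continuous by equicontinuity. For fixed integers $j,k$, the sequence $(p_{n+j,n+k}\,a)_n$ lies in $\mathcal A_c$, where $c_n=n$. Also $p_{ij}=p_{ji}$, and $\sum_jp_{ij}p_{jk}=p_{ik}$ for $i\ge1$. By Lemma \ref{seq}, the entries of the band matrices
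$$
\Gamma(a)\Gamma(a')-\Gamma(aa'),\quad\Gamma(a+\zeta a')-\Gamma(a)-\zeta\Gamma(a'),\quad\Gamma(a^*)-\Gamma(a)^*
$$
tend to $0$. Hence these matrices lie in $B\otimes\K$.
\end{proof}

Applying the construction to homotopies, we obtain a map
$$
I:[[SA,B]]_\tau\to\Ext_h(A,B\otimes\K).
$$

\begin{lem}\label{recover}
$I[CH(\psi)]=\iota_*[\psi]$ for every extension $\psi$ and every choice of the data in \eqref{CH}.
\end{lem}

\begin{proof}
By Lemma \ref{isasymp} and (F1) we may take $s$ homogeneous. Then \eqref{CH} and \eqref{Gamma} show that $I(CH(\psi))$ has the lift
\begin{equation}\label{composite}
a\mapsto\sum_j\Delta_js(a)\Delta_j\otimes p(t_j).
\end{equation}
Define $u_r$ for real $r\ge0$ by linear interpolation, and put $u_\infty=1$. For $\lambda\in[0,1]$ and $j\ge0$ set $U_j(\lambda)=u_{j-\log\lambda}$, and set $U_{-1}=0$. The $U_j$ increase strictly to $1$ in $M(IB)$, and $U_{j+2}U_j=U_j$. Hence, with $D_j=(U_j-U_{j-1})^{1/2}$, the elements $D_j\otimes1$ satisfy the hypotheses of Lemma \ref{compress} for $C=IB\otimes\K$. Define $\Psi:A\to M(C)$ by
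$$
\Psi(a)(\lambda)=\sum_jD_j(\lambda)s(a)D_j(\lambda)\otimes p(\lambda t_j).
$$
At $\lambda=1$ this is \eqref{composite}. At $\lambda=0$ it is $s(a)\otimes e_{00}$, because $D_0(0)=1$ and the other $D_j(0)$ vanish. It remains to show that $\Psi$ is a $*$-homomorphism modulo $C$.

For $m_j(\lambda)=s(a)\otimes p(\lambda t_j)$, the elements in Lemma \ref{compress} b) are
$$
[D_iD_j,s(a)]\otimes p(\lambda t_j)+s(a)D_iD_j\otimes\bigl(p(\lambda t_j)-p(\lambda t_i)\bigr),\qquad|i-j|\le2.
$$
These functions of $\lambda$ vanish at $0$, and on $(0,1]$ they are norm continuous with values in $B\otimes\K$. Their values tend to $0$ in norm when $i-\log\lambda\to\infty$: for the first summand because $[u_r,s(a)]\to0$ as $r\to\infty$, and for the second because $\lambda(t_j-t_i)\to0$. So they lie in $C$ and tend to $0$ as $i\to\infty$, and b) applies. By a), $\sum_jD_jbD_j\otimes p(\lambda t_j)\in C$ for every $b\in B$. Since $s$ is a $*$-homomorphism modulo $B$ and each $p(\lambda t_j)$ is a projection, $\Psi$ is a $*$-homomorphism modulo $C$.
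\end{proof}

The opposite composite is needed only for special unit sequences. Let $T$ denote the unilateral shift.

\begin{lem}\label{diagonal}
Let $\varphi:SA\to B$ be translation invariant. Suppose that $u_n=1\otimes v_n$ is a unit sequence for $I(\varphi)$, where the $v_n\in\K$ are diagonal and $[v_n,T]\to0$. If $CH(I(\varphi))$ is formed with this unit sequence, then its class in $[[SA,B\otimes\K]]_\tau$ is $\iota_*[\varphi]$.
\end{lem}

\begin{proof}
By Lemma \ref{isasymp} we may use the lift $\Gamma$. Write $\Delta_k=1\otimes\sum_i\delta_k(i)e_{ii}$, and let $k(i)$ be the least $k$ with $\delta_k(i)\ne0$. Only $k=k(i)$ and $k=k(i)+1$ contribute to $\sum_k\delta_k(i)^2=1$. Each $v_n$ has finite rank, since $v_{n+1}v_n=v_n$, so $k(i)\to\infty$. The hypothesis on $T$ gives $\sup_i|\delta_k(i+1)-\delta_k(i)|\to0$ as $k\to\infty$. Therefore
\begin{equation}\label{weights}
\sum_k\delta_k(i)\delta_k(j)\to1\qquad(i\to\infty,\ |i-j|\le1).
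\end{equation}
In particular $|k(i+1)-k(i)|\le1$ for large $i$. Define $\theta:\R\to[0,\infty)$ by $\theta(i)=t_{k(i)}$ for $i=0,1,\dots$, affine between these points and constant on $(-\infty,0]$. Then $\theta(i)\to\infty$ and $\theta(i+1)-\theta(i)\to0$, so $\theta$ is Lipschitz.

The $(i,j)$ entry of the tridiagonal matrix $CH(I(\varphi))_t(f)$ is
$$
\sum_k\delta_k(i)\delta_k(j)\,\hat\varphi\bigl(p_{ij}f(t-t_k)\bigr).
$$
Compare it with $\hat\varphi(p_{ij}f(t-\theta(\cdot)))$. For fixed $i,j$, both tend to $0$ as $t\to\infty$. Along any sequence of triples $(t,i,j)$ with $i\to\infty$, the functions $p_{ij}f(t-\theta(\cdot))$ and $p_{ij}f(t-t_k)$, for $k=k(i),k(i)+1$, form elements of $\mathcal A_c$ with $c=i$, and their differences tend to $0$ in norm. By Lemma \ref{seq} and \eqref{weights}, the two entries therefore approach each other as $i\to\infty$, uniformly in $t$. It follows from (F3) that $CH(I(\varphi))$ is equivalent to the family
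\begin{equation}\label{theta}
f\mapsto\sum_{i,j}\hat\varphi\bigl(p_{ij}f(t-\theta(\cdot))\bigr)\otimes e_{ij}.
\end{equation}

Let $Z$ be the arc formed by the two edges $\mu=0$ and $\lambda=1$ of the square $\{(\lambda,\mu)\}=[0,1]^2$. For $t\in\R$ and $z=(\lambda,\mu)\in Z$ put $\beta_\mu(x)=(1-\mu)x+\mu\theta(x)$ and
$$
g_{ij}(x)=p_{ij}(\lambda x)f\bigl(t-\beta_\mu(x)\bigr),\qquad H_t(f)(z)=\sum_{i,j}\hat\varphi(g_{ij})\otimes e_{ij}.
$$
Each $g_{ij}$ lies in $SA$ and depends continuously on $(t,z)$. For $i\ge1$ it is supported in $x\ge i-1$, so $\|g_{ij}\|\to0$ as $i\to\infty$, uniformly in $z$ and locally uniformly in $t$. Hence $H_t(f)\in C(Z,B\otimes\K)$, and it depends continuously on $t$. Clearly $H_t\tau_r=H_{t-r}$. At $z=(0,0)$ we get $\iota\circ\varphi$, by \eqref{hat}, and at $z=(1,1)$ we get \eqref{theta}.

We claim that $(H_t)_{t\ge1}$ is an asymptotic homomorphism. By (F3), it suffices to verify each identity in the $(i,k)$ entry at the point $z$, along an arbitrary sequence of quadruples $(t,z,i,k)$ with $t\to\infty$ and $|i-k|\le2$. Passing to a subsequence, we may assume that $z$ stays on one edge. Take $c=i$ on the edge $\lambda=1$, and $c=t$ on the edge $\mu=0$. The functions $g_{jl}$ with $j,l$ within distance $2$ of $i$ then form elements of $\mathcal A_c$. Indeed, they tend to $0$ pointwise, are uniformly equicontinuous, and take values in the compact set $[0,1]\cdot\overline{f(\R)}$. Furthermore $g_{jl}(c-x)$ vanishes for $|x|\ge3$ on the edge $\lambda=1$, and has norm at most $\|f(x)\|$ on the edge $\mu=0$.

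The map $f\mapsto(g_{ij})$ is linear and $*$-preserving. Its failure to be multiplicative on $f,f'$ is the function
$$
x\mapsto(p^2-p)(\lambda x)\,(ff')\bigl(t-\beta_\mu(x)\bigr).
$$
This vanishes for $x\ge0$. It tends to $0$ uniformly for $x\le0$, because $\beta_\mu(x)\le\theta(0)$ there. The claim now follows from Lemma \ref{seq}.

By Lemma \ref{average}, $H$ is equivalent to a translation invariant homotopy. The ends of this homotopy are equivalent to $\iota\circ\varphi$ and $CH(I(\varphi))$.
\end{proof}

\begin{lem}\label{inject}
Let $A$ be separable and $B$ $\sigma$-unital, and let $\varphi^0,\varphi^1:SA\to B$ be translation invariant. If $I[\varphi^0]=I[\varphi^1]$, then $\iota_*[\varphi^0]=\iota_*[\varphi^1]$.
\end{lem}

\begin{proof}
Let $\Psi:A\to Q(IB\otimes\K)$ be a homotopy from $I(\varphi^0)$ to $I(\varphi^1)$, with a continuous homogeneous lift $s$. After reparametrizing $[0,1]$, we may assume that each $s(a)$ is constant on $[0,\frac13]$ and on $[\frac23,1]$. On these intervals $s(a)$ agrees modulo $B\otimes\K$ with a tridiagonal matrix over $B$, so its products with $1\otimes\K$ lie in $B\otimes\K$.

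Let $C$ be the algebra of continuous functions $[0,1]\to B+\mathbb C1$ which map $[\frac13,\frac23]$ into $B$, and put $J=C\otimes\K\subseteq M(IB\otimes\K)$. By the preceding remark,
$$
Js(A)\cup s(A)J\subseteq IB\otimes\K\subseteq J.
$$
Thus $J$ is an ideal in the $C^*$-algebra generated by $J$, $s(A)$ and $1\otimes T$. Choose a strictly positive contraction $b\in B$, and put
$$
q(\lambda)=b+3\dist\bigl(\lambda,[\tfrac13,\tfrac23]\bigr)(1-b).
$$
Then $q$ is strictly positive in $C$ and $q(0)=q(1)=1$. Apply (F2) to the strictly positive element $h=q\otimes\sum_i2^{-i}e_{ii}$ of $J$ and to $X=s(A)\cup\{1\otimes T\}$. The result is a unit sequence for $\Psi$ in $C^*(h)$, and its values at $\lambda=0$ and $\lambda=1$ are of the form required in Lemma \ref{diagonal}. Form $CH(\Psi)$ with this unit sequence. By Lemma \ref{isasymp} it is a translation invariant homotopy, and by Lemma \ref{diagonal} its ends represent $\iota_*[\varphi^0]$ and $\iota_*[\varphi^1]$.
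\end{proof}

\begin{thm}[Manuilov--Thomsen]\label{main}
Suppose that $A$ is separable and that $B$ is stable and $\sigma$-unital. Then the class of $CH(\psi)$ in $[[SA,B]]_\tau$ depends only on the homotopy class of $\psi$, and both maps in
$$
\Ext_h(A,B)\xrightarrow{\ CH_\tau\ }[[SA,B]]_\tau\longrightarrow[[SA,B]]_{a,\tau}
$$
are isomorphisms of abelian semigroups. Here $CH_\tau[\psi]=[CH(\psi)]$, and the second map is the natural one.
\end{thm}

\begin{proof}
The second map is clearly additive, and it is bijective by Corollary \ref{same}. By (F4) we can form
$$
\iota_*^{-1}\circ I:[[SA,B]]_\tau\to\Ext_h(A,B).
$$
This map is injective by Lemma \ref{inject} and (F4). Every extension $\psi$ has a unit sequence, and by Lemma \ref{recover} the map sends $[CH(\psi)]$ to $[\psi]$ for every choice of data. So it is bijective, and $[CH(\psi)]$ is the unique preimage of $[\psi]$. Hence $CH_\tau$ is well defined and is its inverse.

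Finally, direct sums are formed with isometries $w_1,w_2\in M(B)$ satisfying $w_1w_1^*+w_2w_2^*=1$. If we use $w_1\otimes1$ and $w_2\otimes1$ for $B\otimes\K$, then $\iota$ and the formula \eqref{Gamma} preserve direct sums. Thus $\iota_*^{-1}\circ I$ is additive, and so is $CH_\tau$.
\end{proof}

We close with a remark on the hypotheses. Separability and $\sigma$-unitality were used only to produce unit sequences, and stability only for (F4) and the addition. In \cite{MT} the bijection $[[SA,B]]_\tau\to[[SA,B]]_{a,\tau}$ is deduced from the classification of extensions, under all three hypotheses. Corollary \ref{same} shows that it needs none of them.

\end{document}
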